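\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{convention*}{Convention}
\setlist[enumerate]{leftmargin=2.2em,topsep=0.3em,itemsep=0.1em,label=(\roman*)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}^r_n}
\newcommand{\K}{\mathsf{K}^r_n}
\newcommand{\Lk}{\mathsf{Lk}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Connectivity of Signotope Flip Graphs in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
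\maketitle

\begin{abstract}
An \emph{$r$-signotope} on $n$ elements gives a sign to every $r$-subset, so
that the $r$-subsets of any $(r+1)$-set, read in lexicographic order, show at
most one sign change. The $3$-signotopes encode simple arrangements of
pseudolines, and the $r$-signotopes are the elements of the higher Bruhat order
$B(n,r-1)$. In the \emph{flip graph}, two signotopes are adjacent if they differ
in one sign. In 2001, Felsner and Weil conjectured that this graph has minimum
degree $n-r+1$ and that its vertex connectivity equals its minimum degree. The
connectivity half of this conjecture was proved by Alves Radtke et al.\ for
$r=3$, provided that $n\le 7$ or $n\ge 24$.

We prove the connectivity half for all $n$ and $r$: the vertex connectivity of
the flip graph always equals its minimum degree. The proof takes the local
approach that Wagner and Welzl introduced for triangulations, and it replaces
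their assumption of a large ground set by a sweeping argument.

As consequences we obtain: (i) The flip graph of arrangements of $n$ pseudolines
is $(n-2)$-vertex connected for every $n\ge 3$. (ii) Both halves of the
conjecture hold in every rank when $n\le r+3$. (iii) For $n>r\ge3$, the flip
graph is $\lceil\frac{2n-2}{r}\rceil$-vertex connected.
\end{abstract}

\section{Introduction}
\label{s:Intro}

Arrangements of pseudolines are a basic object of discrete geometry. They also
appear as rhombus tilings and as commutation classes of reduced words. The
smallest possible change of an arrangement, a \emph{triangle flip}, moves one
pseudoline across the crossing of two others, and Ringel \cite{Ri56} showed that
such flips connect all simple arrangements of a given size. Manin and Schechtman
\cite{MS89} placed permutations and pseudoline arrangements at the bottom of an
infinite hierarchy, the \emph{higher Bruhat orders} (see also Ziegler
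\cite{Zi93}). Every level of this hierarchy has a connected flip graph. We ask
how many vertices one has to remove in order to disconnect it.

We use the description by sign functions due to Felsner and Weil \cite{FW01}.
Throughout, $n\ge r\ge 1$, $[n]:=\{1,\ldots,n\}$, and $X+y$ and $X-x$ stand for
$X\cup\{y\}$ and $X\setminus\{x\}$.

\begin{definition}[signotope, packet]
A sequence of signs is \emph{monotone} if it has at most one sign change. Given
$\sigma\colon\binom{[n]}{r}\to\{+,-\}$, the \emph{packet} of an $(r+1)$-set
$P=\{p_1<\cdots<p_{r+1}\}$ is the sequence
\[
\sigma(P-p_1),\ \sigma(P-p_2),\ \ldots,\ \sigma(P-p_{r+1}).
\]
We call $\sigma$ a \emph{signotope of rank $r$}, or an \emph{$r$-signotope}, if
all its packets are monotone.
\end{definition}

Any finite ordered set can take the place of $[n]$. The restriction of a
signotope to a subset with at least $r$ elements is again a signotope.

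\begin{definition}[flip, flip graph]
Let $\sigma[X]$ be obtained from $\sigma$ by reversing the sign of the $r$-set
$X$, and let $\sigma[X,Y]:=(\sigma[X])[Y]$. The set $X$ is \emph{flippable in}
a signotope $\sigma$ if $\sigma[X]$ is a signotope. The \emph{flip graph} $\G$
has the $r$-signotopes on $[n]$ as vertices, and $\sigma$ is adjacent to
$\sigma[X]$ for every $X$ flippable in $\sigma$. We write $\delta(n,r)$ for its
minimum degree.
\end{definition}

For $r=1$ and $r=2$ we get the graphs of the cube and of the permutahedron. For
$r=3$, signotopes correspond to simple Euclidean arrangements of $n$ pseudolines
with a marked unbounded cell, and flippable sets correspond to triangular cells
\cite{FW01}. In general, $\G$ is the undirected Hasse diagram of the higher
Bruhat order $B(n,r-1)$.

In the signotope with all signs $+$, the flippable sets are the intervals of
length $r$. Hence
\begin{equation}
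\delta(n,r)\le n-r+1 .
\label{eq:Upper}
\end{equation}
The following was proposed at the end of \cite{FW01}; we follow the formulation
in \cite[Conjecture~1]{AFORSV24}.

\begin{conjecture}[Felsner and Weil \cite{FW01}]
\label{c:FW}
For $r\ge 3$, the graph $\G$ has minimum degree $n-r+1$ and is
$(n-r+1)$-vertex connected.
\end{conjecture}

Alves Radtke, Felsner, Obenaus, Roch, Scheucher, and Vogtenhuber
\cite{AFORSV24} divide this into two problems. The \emph{degree half} asks for
equality in \eqref{eq:Upper}. The \emph{connectivity half} asks that the vertex
connectivity be equal to the minimum degree.

\subsection{Results -- connectivity}

The strongest previous result on the connectivity half concerns rank three.

\begin{theorem}[\cite{AFORSV24}]
\label{t:Previous}
For $3\le n\le 7$ and for $n\ge 24$, the graph $\mathsf{G}^3_n$ is
$(n-2)$-vertex connected.
\end{theorem}

For $r\ge4$, we know of no earlier determination of the vertex connectivity,
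except for small parameters where $\G$ is the graph of a polytope \cite{FZ01}.
We settle the connectivity half without any restriction on $n$ or $r$.

\begin{theorem}
\label{t:Main}
Let $n\ge r\ge 1$.
\begin{enumerate}
\item\label{i:MainI}
The vertex connectivity of $\G$ equals its minimum degree $\delta(n,r)$.
\item\label{i:MainII}
If $k\le n-r$ vertices are removed from $\G$, then every remaining component,
with at most one exception, contains a signotope with at most $k$ flippable
sets.
\end{enumerate}
\end{theorem}

Thus a separating set of at most $n-r$ vertices can only exist because of a
single vertex of small degree. The proof does not need the value of
$\delta(n,r)$.

\subsection{Results -- minimum degree}

By Thm.\,\ref{t:Main}, every bound on the number of flippable sets is a bound
on the vertex connectivity. In rank three, this number was determined by Felsner
and Kriegel.

\begin{theorem}[\cite{FK99}]
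\label{t:FK}
Every simple Euclidean arrangement of $n\ge3$ pseudolines has at least $n-2$
triangles. Hence $\delta(n,3)=n-2$.
\end{theorem}

We add a matching bound for small $n-r$ and a weaker bound for all parameters.

\begin{theorem}
\label{t:Degree}
\begin{enumerate}
\item\label{i:DegI} If $n\le r+3$, then $\delta(n,r)=n-r+1$.
\item\label{i:DegII} If $n>r\ge 3$, then $\delta(n,r)\ge\frac{2n-2}{r}$.
\end{enumerate}
\end{theorem}

Thms.\,\ref{t:Main}, \ref{t:FK}, and \ref{t:Degree} combine as follows.

\begin{corollary}
\label{c:Main}
\begin{enumerate}
\item The flip graph of arrangements of $n$ pseudolines is $(n-2)$-vertex
connected for every $n\ge3$. That is, Conjecture~\ref{c:FW} holds for $r=3$.
\item Conjecture~\ref{c:FW} holds whenever $n\le r+3$.
\item For $n>r\ge3$, the graph $\G$ is $\lceil\frac{2n-2}{r}\rceil$-vertex
connected.
\end{enumerate}
\end{corollary}

We do not determine $\delta(n,r)$ when $r\ge4$ and $n\ge r+4$.

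\subsection{Context -- coherent signotopes and Balinski's Theorem}

The number $n-r+1$ is the dimension of a polytope. The signs of the divided
differences of a generic vector in $\RR^n$ form a signotope, which we call
\emph{coherent} (Sec.\,\ref{s:Coherent}). Felsner and Ziegler \cite{FZ01}
showed that the coherent signotopes span the graph of an $(n-r+1)$-dimensional
zonotope inside $\G$. This part of the flip graph is therefore covered by a
classical theorem.

\begin{theorem}[Balinski's Theorem, \cite{Ba61}]
\label{t:Balinski}
The graph of a $d$-dimensional convex polytope is $d$-vertex connected.
\end{theorem}

However, $\G$ itself is in general not the graph of a polytope \cite{FZ01}. For
fixed $r\ge3$ there are $2^{\Theta(n^{r-1})}$ signotopes \cite{Ba19}, so almost
none of them is coherent. The difficulty is to show that no set of non-coherent
signotopes is attached to the zonotope through a bottleneck.

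\subsection{Approach}
\label{s:Approach}

Our starting point is the work of Wagner and Welzl \cite{WW22} on flip graphs of
triangulations. Their Local Menger Lemma \cite[Lemma~2.3]{WW22} reduces vertex
connectivity to pairs of vertices at distance two.\footnote{This principle was
also used by Liu \cite{Liu90} for matroid base graphs, and by Bj\"orner and
Vorwerk \cite{BV10} for chamber graphs.} They then study the \emph{link} of the
common neighbor, which records how its flips interact. To reach the minimum
degree, they construct one path for each flip of one of the two vertices
\cite[Lemma~3.1]{WW22}. Most flips commute with the two given ones, and these
yield short paths along $4$-cycles. The exceptional flips are dealt with by
detours through spare flips, which exist when the point set is large.

We keep this plan. We fix a vertex $\sigma$ of a separating set that has
neighbors $\sigma[X]$ and $\sigma[Y]$ on different sides, and we find one vertex
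of the separating set for each flip of $\sigma[X]$. Commuting flips again yield
$4$-cycles. But now a flip may have as many as $\min\{r,n-r\}$ exceptional
flips, and we cannot count on having any spare ones.

The new observation is that each flip that does not commute with $X$ involves an
element of its own (Lemma~\ref{l:Link}). By sweeping these elements, we can walk
all the way to the zonotope while the signs of all exceptional sets stay as they
are (Escape Lemma~\ref{l:Escape}). These signs then certify that the walks are
disjoint.

Walking monotonically to the zonotope is an idea of Alves Radtke et al.\
\cite{AFORSV24}, who use it in rank three together with suitably chosen ``good''
sets of triangles. Our Lemma~\ref{l:Monotone} is the version of their lemma on
shellable arrangements for arbitrary rank. The local approach lets us use such
walks for the exceptional flips only, and this is why no restriction on $n$ or
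$r$ remains.

\subsection{Paper organization}

Sec.\,\ref{s:Graph} gives the form of the Local Menger Lemma that we need.
Sec.\,\ref{s:Link} describes the link of a signotope, and Sec.\,\ref{s:Sweep}
leads up to the Escape Lemma. These are combined in Sec.\,\ref{s:MinDeg} to
prove Thm.\,\ref{t:Main}. Sec.\,\ref{s:Count} proves Thm.\,\ref{t:Degree} and
does not depend on Sec.\,\ref{s:MinDeg}. Open problems are collected in
Sec.\,\ref{s:Discuss}.

\section{Graph Connectivity}
\label{s:Graph}

A graph is \emph{$k$-vertex connected} if it has more than $k$ vertices and
remains connected whenever fewer than $k$ vertices are removed. Its \emph{vertex
connectivity} is the largest such $k$. This never exceeds the minimum degree.

We work with separating sets instead of paths. In these terms, the Local Menger
Lemma says that every separation can be seen at some pair of vertices at
distance two.

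\begin{lemma}[Local Menger, separator form]
\label{l:LocalMenger}
Let $G$ be a connected graph, let $S_0$ be a set of vertices such that $G-S_0$
is disconnected, and let $A$ be the vertex set of a component of $G-S_0$. Then
the vertices outside $A$ can be partitioned into sets $S\subseteq S_0$ and $B$
such that no edge joins $A$ to $B$, and some vertex of $S$ has neighbors in both
$A$ and $B$.
\end{lemma}

\begin{proof}
Let $S\subseteq S_0$ consist of the vertices outside $A$ that have a neighbor in
$A$, and let $B$ consist of the other vertices outside $A$. The set $B$ is
nonempty, since it contains a second component of $G-S_0$. As $G$ is connected,
some edge leaves $B$. Its other endpoint lies in $S$ and is the required vertex.
\end{proof}

\section{Link of a Signotope}
\label{s:Link}

\subsection{Monotone sequences}

Call a position in a monotone sequence \emph{loose} if the sequence stays
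monotone when the sign at that position is reversed. Thus $X$ is flippable iff
its position is loose in the packet of $X+y$ for every $y\notin X$.

\begin{observation}
\label{o:Loose}
Let $a$ be a monotone sequence of length $m\ge2$.
\begin{enumerate}
\item\label{i:LooseI}
Exactly two positions of $a$ are loose: the two next to the sign change, or the
two ends if $a$ is constant.
\item\label{i:LooseII}
Every other monotone sequence of length $m$ differs from $a$ in a loose position
of $a$.
\end{enumerate}
\end{observation}

\begin{proof}
Part \ref{i:LooseI} is immediate. For \ref{i:LooseII}, the $2m$ monotone
sequences form a cycle under reversals of single signs, and any $m$ consecutive
steps along this cycle reverse $m$ different positions. Take the first step on a
shortest way from $a$ to the other sequence.
\end{proof}

\subsection{Interplay of two flippable sets}

\begin{definition}[dependent, independent; link]
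Two distinct $r$-sets are \emph{dependent} if they share $r-1$ elements, and
\emph{independent} otherwise. The \emph{link} $\Lk\sigma$ of a signotope
$\sigma$ is the graph whose vertices are the sets flippable in $\sigma$, and
whose edges are the independent pairs.
\end{definition}

In rank three, two triangles of an arrangement are dependent iff they share a
vertex.

\begin{definition}[peelable]
A family of $r$-sets is \emph{peelable} if it can be ordered as
$M_1,\ldots,M_k$ so that each $M_i$ contains an element that lies in none of
$M_{i+1},\ldots,M_k$.
\end{definition}

Subfamilies of a peelable family are peelable. The second part of the next lemma
is the property of links on which our proof rests.

\begin{lemma}[Link Lemma]
\label{l:Link}
Let $X$ be flippable in $\sigma$.
\begin{enumerate}
\item\label{i:LinkI}
A set $W$ independent of $X$ is flippable in $\sigma$ iff it is flippable in
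$\sigma[X]$. In that case, $(\sigma,\sigma[X],\sigma[X,W],\sigma[W])$ is a
$4$-cycle in $\G$.
\item\label{i:LinkII}
The set $X$ and its non-neighbors in $\Lk\sigma$ form a peelable family.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:LinkI} No $(r+1)$-set contains both $X$ and $W$. So the packets in which
$W$ occurs are the same for $\sigma$ and $\sigma[X]$.

\ref{i:LinkII} A non-neighbor $W$ of $X$ has exactly one element $y_W$ outside
$X$. Both $X$ and $W$ have loose positions in the packet of $X+y_W$. This packet
has only two loose positions (Obs.\,\ref{o:Loose}\ref{i:LooseI}), so distinct
non-neighbors $W$ have distinct elements $y_W$. Hence $y_W$ lies in no other
member of the family. List the non-neighbors in any order, and put $X$ last.
\end{proof}

\section{Sweeping towards Coherent Signotopes}
\label{s:Sweep}

\subsection{Coherent and lexicographic signotopes}
\label{s:Coherent}

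For $h\in\RR^n$ and an $r$-set $X\subseteq[n]$, consider the divided difference
\[
h[X]:=\sum_{e\in X}\frac{h_e}{\prod_{x\in X-e}(e-x)} .
\]
The coefficient of $h_e$ in $h[X]$ has the sign
\[
\eps(X,e):=(-1)^{|\{x\in X\,:\,x>e\}|}.
\]
For an $(r+1)$-set $P$ and $p\in P$ we have
$h[P-p]=\sum_{e\in P}h_e(e-p)/\prod_{x\in P-e}(e-x)$, which is an affine
function of $p$. So if no $h[X]$ vanishes, then $X\mapsto\sgn h[X]$ is a
signotope.

\begin{definition}[coherent, lexicographic]
\label{d:Lex}
The signotopes $X\mapsto\sgn h[X]$ are called \emph{coherent}, and $\K$ denotes
the subgraph of $\G$ that they induce. Given an ordering $e_1,\ldots,e_n$ of
$[n]$ and signs $s_1,\ldots,s_n$, the associated \emph{lexicographic} signotope
is
\[
\tau(X):=s_i\,\eps(X,e_i),\qquad\text{where $i$ is the least index with }e_i\in X .
\]
\end{definition}

Lexicographic signotopes are coherent: take $h_{e_i}=s_it^i$ with $t>0$ small.

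\begin{lemma}[see \cite{FZ01}]
\label{l:Core}
The graph $\K$ is $(n-r+1)$-vertex connected.
\end{lemma}

\begin{proof}
The coherent signotopes correspond to the chambers of the arrangement of the
hyperplanes $\{h: h[X]=0\}$. These hyperplanes are pairwise distinct, so two
chambers with a common wall differ in exactly one sign. The adjacency graph of
the chambers is the graph of the zonotope generated by the normal vectors
\cite[Sec.\,7.3]{Zi95}. The normal vectors of the $n-r+1$ intervals of length
$r$ are linearly independent. Hence the zonotope has dimension at least $n-r+1$,
and Thm.\,\ref{t:Balinski} applies.
\end{proof}

\subsection{Sweeping one element}

We need two known tools. The first is the partial order that a signotope induces
on the $(r-1)$-sets. For pseudolines, it is the left-to-right order of the
crossings.

\begin{lemma}[{\cite[Lemma~10]{FW01}; see also \cite[Sec.\,2]{BFS23}}]
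\label{l:Order}
For every $r$-signotope $\sigma$ there is a partial order on the $(r-1)$-subsets
of its ground set with the following property. For each $r$-set
$Z=\{z_1<\cdots<z_r\}$, the sets $Z-z_1,\ldots,Z-z_r$ form an increasing chain if
$\sigma(Z)=+$, and a decreasing chain if $\sigma(Z)=-$.
\end{lemma}

The second tool is the rotation of Bergold, Felsner, and Scheucher \cite{BFS23}.
To \emph{rotate} $\sigma$, declare the smallest element to be the largest one,
and reverse the signs of all sets that contain it. A packet $(a_0,a_1,\ldots,a_r)$
involving that element becomes $(-a_1,\ldots,-a_r,a_0)$, and one of these
sequences is monotone iff the other one is. Hence rotation is a bijection
between signotopes, and it preserves the flippable sets.

\begin{definition}[side, extreme]
For $e\in X$, the \emph{side of $X$ at $e$} is $\sigma(X)\,\eps(X,e)$. An element
$e$ is \emph{extreme} in $\sigma$ if all $r$-sets containing $e$ have the same
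side at $e$.
\end{definition}

A rotation multiplies the sides at the moved element by $(-1)^r$, and it leaves
the sides at all other elements unchanged. The next lemma is a reformulation of
the correspondence between extensions and down-sets in \cite{FW01,BFS23}.

\begin{lemma}[Sweeping Lemma]
\label{l:Sweep}
If some $r$-set containing $e$ has side $s$ at $e$, then some flippable set
containing $e$ has side $s$ at $e$.
\end{lemma}

\begin{proof}
This is trivial for $n=r$. Otherwise, rotate so that $e=n$. For an $(r-1)$-set
$T\subseteq[n-1]$, the side of $T+n$ at $n$ is then $\ell(T):=\sigma(T+n)$. Order
these sets $T$ by applying Lemma~\ref{l:Order} to the restriction of $\sigma$ to
$[n-1]$. For an $r$-set $Z\subseteq[n-1]$, the packet of $Z+n$ is
\[
\ell(Z-z_1),\ \ldots,\ \ell(Z-z_r),\ \sigma(Z).
\]
It is monotone iff $\ell$ is weakly increasing on the chain of $Z$, where $-<+$.
If $s=-$, choose $T$ maximal with $\ell(T)=-$. If $s=+$, choose $T$ minimal with
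$\ell(T)=+$. After reversing $\ell(T)$, the function $\ell$ is still weakly
increasing on all chains. So $T+n$ is flippable.
\end{proof}

\begin{observation}
\label{o:Extreme}
Let $y\notin X$, and suppose that the sets $X+y-x$, $x\in X$, all have the same
side at $y$. Then the position of $X$ in the packet of $X+y$ is loose.
\end{observation}

\begin{proof}
The sign $\eps(X+y-x,y)$ takes one value for $x<y$ and the opposite value for
$x>y$. So the packet has the form $(a,\ldots,a,\sigma(X),-a,\ldots,-a)$, where
one of the two constant parts may be empty.
\end{proof}

\subsection{The Escape Lemma}

\begin{lemma}
\label{l:Monotone}
Let $\rho$ be a signotope and $\tau$ a lexicographic signotope. Then $\G$
contains a $\rho$-$\tau$-path that flips only sets on which $\rho$ and $\tau$
differ. In particular, $\G$ is connected.
\end{lemma}

\begin{proof}
By induction on the number of differences, it suffices to find, for
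$\rho\ne\tau$, a set $X$ that is flippable in $\rho$ and has $\rho(X)\ne\tau(X)$.
Let $\tau$ be given by $e_1,\ldots,e_n$ and $s_1,\ldots,s_n$. Let $i$ be the
least index such that $\rho$ and $\tau$ differ on some set containing $e_i$. Such
a set lies in $E:=\{e_i,\ldots,e_n\}$, and its side at $e_i$ in $\rho$ is $-s_i$.

Apply Lemma~\ref{l:Sweep} to the restriction of $\rho$ to $E$. It gives a set
$X$ with $e_i\in X\subseteq E$ and $\rho(X)\neq\tau(X)$ whose position is loose
in the packet of $X+y$ for all $y\in E\setminus X$. Now let $y=e_j$ with $j<i$.
By the choice of $i$, the signotopes $\rho$ and $\tau$ agree on the sets
$X+y-x$, $x\in X$. By Def.\,\ref{d:Lex}, these sets all have side $s_j$ at $y$.
So the position of $X$ is loose in these packets as well
(Obs.\,\ref{o:Extreme}), and $X$ is flippable in $\rho$.
\end{proof}

\begin{lemma}[Escape Lemma]
\label{l:Escape}
Let $\cM$ be a peelable family. From every signotope $\rho$ there is a path in
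$\G$ to a coherent signotope along which no member of $\cM$ is flipped.
\end{lemma}

\begin{proof}
Order $\cM$ as $M_1,\ldots,M_k$ and choose
$e_i\in M_i\setminus(M_{i+1}\cup\cdots\cup M_k)$. The elements $e_1,\ldots,e_k$
are distinct. Extend them to an ordering $e_1,\ldots,e_n$ of $[n]$. In this
ordering, $e_i$ is the first element that belongs to $M_i$, for $i\le k$. Put
$s_i:=\rho(M_i)\,\eps(M_i,e_i)$ for $i\le k$, and $s_i:=+$ for $i>k$. The
associated lexicographic signotope is coherent and agrees with $\rho$ on $\cM$.
Now use Lemma~\ref{l:Monotone}.
\end{proof}

\section{Min-Degree Bound for Signotopes}
\label{s:MinDeg}

Thm.\,\ref{t:Main} will follow from the next lemma, which looks at one vertex of
a separating set and at its link.

\begin{lemma}
\label{l:Local}
Let the vertices of $\G$ be partitioned into $A$, $S$, and $B$, such that no edge
joins $A$ to $B$ and $A$ contains no coherent signotope. If $\sigma\in S$ has
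neighbors in both $A$ and $B$, then $\sigma$ has a neighbor in $A$ whose degree
is at most $|S|$.
\end{lemma}

\subsection{Proof of Lemma~\ref{l:Local}}

\begin{proof}
Partition the sets $W$ flippable in $\sigma$ into families $\mathcal A$,
$\mathcal S$, and $\mathcal B$, according to whether $\sigma[W]$ lies in $A$,
$S$, or $B$. Fix $Y\in\mathcal B$ and let
\[
\cM_1:=\{W\in\mathcal A : W\text{ and }Y\text{ are dependent}\}.
\]
If $\cM_1$ is nonempty, \emph{choose $X$ in $\cM_1$}. Otherwise, choose any
$X\in\mathcal A$. Let
\[
\cM_2:=\{X\}\cup\{W\text{ flippable in }\sigma[X] : W\text{ and }X\text{ are dependent}\}.
\]
Both $\cM_1$ and $\cM_2$ are peelable, by Lemma~\ref{l:Link}\ref{i:LinkII}
applied to $Y$ in $\sigma$ and to $X$ in $\sigma[X]$, respectively.

We assign a vertex $\varphi(W)\in S$ to every set $W$ that is flippable in
$\sigma[X]$. Let $\Delta(W)$ denote the family of $r$-sets on which $\varphi(W)$
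differs from $\sigma$. If $W$ is independent of $X$, then $W$ is flippable in
$\sigma$ (Lemma~\ref{l:Link}\ref{i:LinkI}). So exactly one of the following six
cases applies.

\begin{enumerate}[label=(\alph*)]
\item\label{c:a}
\emph{$W=X$.} Let $\varphi(W):=\sigma$. Then $\Delta(W)=\emptyset$.

\item\label{c:b}
\emph{$W$ is independent of $X$, and $W\in\mathcal S$.} Let
$\varphi(W):=\sigma[W]$. Then $\Delta(W)=\{W\}$.

\item\label{c:c}
\emph{$W$ is independent of $X$, and $W\in\mathcal B$.} Let
$\varphi(W):=\sigma[X,W]$. This vertex is adjacent to $\sigma[X]\in A$ and to
$\sigma[W]\in B$, so it lies in $S$. We have $\Delta(W)=\{X,W\}$.

\item\label{c:d}
\emph{$W$ is independent of $X$, and $W\in\mathcal A\setminus\cM_1$.} Then $W$
is independent of $Y$ as well. Let $\varphi(W):=\sigma[W,Y]$. This vertex is
adjacent to $\sigma[W]\in A$ and to $\sigma[Y]\in B$, so it lies in $S$. We have
$\Delta(W)=\{W,Y\}$.

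\item\label{c:e}
\emph{$W$ is independent of $X$, and $W\in\cM_1$.} By the Escape
Lemma~\ref{l:Escape}, there is a path from $\sigma[W]\in A$ to a coherent
signotope that flips no member of $\cM_1$. It ends outside $A$, so it meets $S$.
Let $\varphi(W)$ be a vertex of this path in $S$. Then
$\Delta(W)\cap\cM_1=\{W\}$.

\item\label{c:f}
\emph{$W$ and $X$ are dependent.} By the Escape Lemma, there is a path from
$\sigma[X,W]$ to a coherent signotope that flips no member of $\cM_2$. Its first
vertex is adjacent to $\sigma[X]\in A$ and thus lies in $A\cup S$. It ends
outside $A$, so it meets $S$. Let $\varphi(W)$ be a vertex of this path in $S$.
Then $\Delta(W)\cap\cM_2=\{X,W\}$.
\end{enumerate}

It remains to show that $\varphi$ is injective. We do so by recovering $W$ from
$\Delta:=\Delta(W)$.

First, $X\in\Delta$ holds precisely in cases \ref{c:c} and \ref{c:f}. Here the
choice of $X$ matters: in case \ref{c:e}, the family $\cM_1$ is nonempty, so
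$X\in\cM_1\setminus\{W\}$ and therefore $X\notin\Delta$.

Suppose that $X\in\Delta$. In case \ref{c:c} we have $\Delta\cap\cM_2=\{X\}$,
and in case \ref{c:f} we have $\Delta\cap\cM_2=\{X,W\}$. So $\Delta$ tells the
two cases apart, and in each of them it determines $W$.

Suppose that $X\notin\Delta$. Then $\Delta$ meets $\cM_1$ only in case
\ref{c:e}, where the intersection is $\{W\}$. Cases \ref{c:a}, \ref{c:b}, and
\ref{c:d} have $|\Delta|=0$, $1$, and $2$, respectively, and in each of them
$\Delta$ determines $W$.

Hence $\sigma[X]\in A$ has at most $|S|$ flippable sets.
\end{proof}

\subsection{Proof of Thm.\,\ref{t:Main}}

\begin{proof}
\ref{i:MainII} Let $S_0$ be a set of $k\le n-r$ vertices. By Lemma~\ref{l:Core},
the graph $\K-S_0$ is nonempty and connected, so it lies in one component of
$\G-S_0$. Let $A$ be the vertex set of any other component. It contains no
coherent signotope. Since $\G$ is connected (Lemma~\ref{l:Monotone}), the Local
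Menger Lemma~\ref{l:LocalMenger} provides $S\subseteq S_0$, $B$, and
$\sigma\in S$ as required in Lemma~\ref{l:Local}. Therefore $A$ contains a vertex
of degree at most $|S|\le k$.

\ref{i:MainI} If $k<\delta(n,r)$, then $k\le n-r$ by \eqref{eq:Upper}, and no
vertex has degree at most $k$. By \ref{i:MainII}, the removal of $k$ vertices
leaves $\G$ connected. Since $\G$ has more than $\delta(n,r)$ vertices, it is
$\delta(n,r)$-vertex connected.
\end{proof}

\section{Counting Flippable Sets}
\label{s:Count}

\subsection{Extreme elements -- Proof of Thm.\,\ref{t:Degree}\ref{i:DegII}}

\begin{lemma}
\label{l:Elements}
Let $\sigma$ be an $r$-signotope on $[n]$, with $n>r$.
\begin{enumerate}
\item\label{i:ElI}
Every element lies in a flippable set, and every non-extreme element lies in at
least two.
\item\label{i:ElII}
If $\sigma$ has an extreme element, then it has at least $\delta(n-1,r)+1$
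flippable sets.
\item\label{i:ElIII}
If $r\ge3$, then $\sigma$ has at most two extreme elements.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:ElI} follows from the Sweeping Lemma~\ref{l:Sweep}.

\ref{i:ElII} Let $e$ be extreme. By Obs.\,\ref{o:Extreme}, every set flippable
in the restriction of $\sigma$ to $[n]-e$ is flippable in $\sigma$. By
\ref{i:ElI}, there is a further flippable set that contains $e$.

\ref{i:ElIII} Let $x<y$ be extreme. Then $\eps(X,x)\,\eps(X,y)$ is the same for
all $r$-sets $X\supseteq\{x,y\}$. So the number of elements of $X$ strictly
between $x$ and $y$ has constant parity. Suppose that $[n]$ has an element $u$
with $x<u<y$ and also an element $v$ outside $[x,y]$. Since $n-4\ge r-3\ge0$, we
can complete $\{x,y,u\}$ and $\{x,y,v\}$ to $r$-sets by the same $r-3$ further
elements. This yields both parities, a contradiction. Hence any two extreme
elements are neighbors in the cyclic order of $[n]$. As $n\ge4$, there are at
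most two of them.
\end{proof}

For $n>r\ge3$, parts \ref{i:ElI} and \ref{i:ElIII} show that the sizes of the
flippable sets sum to at least $2n-2$. This is
Thm.\,\ref{t:Degree}\ref{i:DegII}.

\subsection{Signotopes with $n=r+3$ -- Lines and twins}

\begin{convention*}
In the rest of Sec.\,\ref{s:Count}, we describe a signotope $\sigma$ with $n=r+3$
by the function $f(T):=\sigma([n]\setminus T)$ on triples $T$. We write
$f(x,y,z)$ for $f(\{x,y,z\})$, in any order of the arguments.
\end{convention*}

The \emph{line} $xy$ is the sequence of the signs $f(x,y,z)$, for
$z\in[n]\setminus\{x,y\}$ in increasing order. Lines are just packets. So a sign
function on triples describes a signotope iff all its lines are monotone. We call
a triple \emph{free} if its complement is flippable, that is, if its position is
loose on each of the three lines through it.

\begin{definition}[twins]
Consecutive elements $c$ and $c+1$ are \emph{twins} if $f(x,y,c)=f(x,y,c+1)$ for
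all distinct $x,y\notin\{c,c+1\}$.
\end{definition}

Inverse rotations that move $n,n-1,\ldots,c+2$ to the front change the signs of
$\{x,y,c\}$ and $\{x,y,c+1\}$ in the same way, and they preserve free triples.
In the proofs of the next two lemmas we may therefore assume that $c=n-1$. We
then put $m:=n-2$ and
\[
g(x):=f(x,n-1,n)\qquad\text{for }x\in[m].
\]
The sequence $g$ is a line and hence monotone. For $x\in[m]$ and
$u\in\{n-1,n\}$, the line $xu$ ends with the entry $g(x)$. Thus all its entries
$-g(x)$ come before all its entries $g(x)$.

\begin{lemma}
\label{l:NonTwins}
Let $\{u,v\}=\{c,c+1\}$. If $c$ and $c+1$ are not twins, then there is a free
triple $\{x,y,u\}$ with $x,y\ne v$ and $f(x,y,u)\ne f(x,y,v)$.
\end{lemma}

\begin{proof}
There is a sign $\alpha$ for which
\[
R:=\bigl\{\{x,y\}\subseteq[m] : f(x,y,u)=\alpha,\ f(x,y,v)=-\alpha\bigr\}
\]
is nonempty. Since $g$ is monotone, there are $q\in\mathbb{Z}+\frac12$ and a sign
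$\eta$ such that $\alpha\,g(x)=\eta\,\sgn(x-q)$ for all $x\in[m]$. Choose
$\{x,y\}\in R$ so as to minimize
\[
\Phi(x,y):=\eta\,(x-q)(y-q).
\]
We claim that $\{x,y,u\}$ is free. The line $xy$ changes sign between its last
two entries, so these are loose. By the symmetry between $x$ and $y$, it remains
to check the line $xu$.

Suppose that $g(x)=\alpha$, so that $\Phi(x,z)$ increases with $z$. The line $xv$
has the entry $-g(x)$ at $y$, and hence at all $z<y$. If the line $xu$ had the
entry $\alpha$ at some $z<y$, then $\{x,z\}$ would be a pair in $R$ with a
smaller value of $\Phi$. So $y$ is the first position with entry $g(x)$ on the
line $xu$, and this position is loose.

Suppose that $g(x)=-\alpha$, so that $\Phi(x,z)$ decreases with $z$. The line
$xv$ has the entry $g(x)=-\alpha$ at $y$, and hence at all $z>y$. If the line
$xu$ had the entry $\alpha$ at some $z\in[m]$ with $z>y$, then $\{x,z\}$ would
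again be a pair in $R$ with a smaller value of $\Phi$. So $y$ is the last
position with entry $-g(x)$ on the line $xu$, and this position is loose.
\end{proof}

\begin{lemma}
\label{l:Twins}
Let $n\ge5$. If $c$ and $c+1$ are twins and no free triple contains both of them,
then some signotope of rank $r-1$ on $n-1$ elements has at most as many
flippable sets as $\sigma$.
\end{lemma}

\begin{proof}
For distinct $x,y\in[m]$, let $w(x,y):=f(x,y,n-1)=f(x,y,n)$. By \emph{row} $x$ we
mean the sequence of the signs $w(x,y)$, $y\in[m]-x$. The lines $x(n-1)$ and $xn$
both consist of row $x$, followed by $g(x)$.

\smallskip\noindent
\textbf{Claim.} \emph{No row is constant.}

\smallskip\noindent
Let $g_1(x)$ be the last entry of row $x$, and let $g_2(x)$ be the negative of
its first entry. Then $g_1$ is row $m$ with its last entry repeated, and $-g_2$
is row $1$ with its first entry repeated. So both sequences are monotone. If row
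$x$ is not constant, then $g(x)=g_1(x)=g_2(x)$. If it is constant, then
$g_1(x)\ne g_2(x)$.

Now suppose that there is a constant row. Then $g$ differs from $g_1$ or from
$g_2$, and it does so only at positions of constant rows. By
Obs.\,\ref{o:Loose}\ref{i:LooseII}, the sequence $g$ has a loose position $x$
whose row is constant. The last positions of the lines $x(n-1)$ and $xn$ are then
loose too. So $\{x,n-1,n\}$ is free, contrary to our assumption. This proves the
claim.

\smallskip
Let $f'$ be the restriction of $f$ to the triples in $[n-1]$. Its lines are
monotone, so it describes a signotope of rank $r-1$. We map each free triple $T$
of $f'$ to a free triple of $f$.

If $n-1\notin T$, then the lines through $T$ in $f$ arise from those in $f'$ by
repeating the last entry, which is not the entry of $T$. So $T$ is free in $f$.

Let $T=\{x,y,n-1\}$. The last position of the line $xy$ is loose in $f'$, so all
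earlier entries of this line are equal. In $f$, they are followed by two equal
entries. Hence there is $u\in\{n-1,n\}$ such that the position of $\{x,y,u\}$ on
the line $xy$ is loose in $f$. The line $x(n-1)$ of $f'$ is row $x$. By the
claim, this row has a sign change, so it has the same loose positions as the line
$xu$ of $f$. The same holds for $y$. Thus $\{x,y,u\}$ is free in $f$.

This map is injective, and the lemma follows.
\end{proof}

\subsection{Proof of Thm.\,\ref{t:Degree}\ref{i:DegI}}

\begin{proof}
By \eqref{eq:Upper}, only the lower bound has to be shown. We have
$\delta(r,r)=1$, and $\delta(r+1,r)=2$ by Obs.\,\ref{o:Loose}\ref{i:LooseI}.

If a signotope with $n>r$ has no extreme element, then every element lies in at
least two flippable sets (Lemma~\ref{l:Elements}\ref{i:ElI}). Since these are
proper subsets of $[n]$, there are at least three of them. Together with
Lemma~\ref{l:Elements}\ref{i:ElII}, this gives $\delta(r+2,r)=3$.

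Now suppose that some signotope $\sigma$ with $n=r+3$ has at most three flippable
sets, and choose one with $n$ as small as possible. By
Lemma~\ref{l:Elements}\ref{i:ElII}, it has no extreme element. So it has exactly
three flippable sets, and every element lies in at least two of them. In other
words, there are three free triples, and \emph{they are pairwise disjoint}. In
particular, $n\ge9$.

Let $T$ be a free triple. After rotating, we may assume that $1,n\notin T$. Let
$c,c+1,\ldots,d$ be a maximal run of consecutive elements of $T$ (possibly
$c=d$).

The triple $T$ is the only free triple containing $c$, and it does not contain
$c-1$. By Lemma~\ref{l:Twins} and the minimality of $n$, the elements $c-1$ and
$c$ are not twins. So Lemma~\ref{l:NonTwins} applies with $u=c$ and $v=c-1$, and
the free triple it provides must be $T$. We argue in the same way for $d$ and
$d+1$, and obtain
\[
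f\bigl(T-c+(c-1)\bigr)=-f(T)=f\bigl(T-d+(d+1)\bigr).
\]
Consecutive elements within the run are twins. Otherwise, Lemma~\ref{l:NonTwins}
would give a free triple that contains just one of them, and this triple would
meet $T$. So we can replace $c+1$ by $c$, then $c+2$ by $c+1$, and so on up to
$d$, without changing the sign. This shows that
\[
f\bigl(T-d+(c-1)\bigr)=f\bigl(T-c+(c-1)\bigr)=-f(T).
\]
Hence the line of the pair $T-d$ has the entries $-f(T)$, $f(T)$, $-f(T)$ at the
elements $c-1<d<d+1$. It is not monotone, a contradiction.
\end{proof}

\section{Discussion and Open Problems}
\label{s:Discuss}

\subsection{The value of the minimum degree}

By Thm.\,\ref{t:Main}, the vertex connectivity of $\G$ depends only on the least
number of flippable sets in a single signotope. For $r\ge4$ and $n\ge r+4$, our
bounds place this number between $\frac{2n-2}{r}$ and $n-r+1$. What is its
asymptotic value for fixed $r$?

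\subsection{Pairs of vertices of large degree}

Thm.\,\ref{t:Main}\ref{i:MainII} finds \emph{one} vertex of small degree in each
component that is cut off. Is every vertex of such a component of small degree?
This would imply that any two signotopes with at least $k$ flippable sets each,
where $k\le n-r+1$, are joined by $k$ internally vertex-disjoint paths.

\subsection{Other flip graphs}

The proof of Thm.\,\ref{t:Main} uses only the Link Lemma, the Escape Lemma, and a
subgraph whose connectivity is at least the minimum degree. It is natural to look
for these ingredients elsewhere. One candidate is the triangle flip graph of
pairwise intersecting pseudocircles, which is connected \cite{AFORSV24}. Some
substitute for sweeping will be needed, and it need not exist: Gu and Knauer
\cite{GK26} recently showed that mutation graphs of uniform oriented matroids can
be disconnected.

\end{document}
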